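\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}

\title{A Short Proof, without Coupling, of the Maximal Inequality for Graph-Dependent Empirical Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the maximal inequality of Gao and Pouzo for empirical processes of graph-dependent data. The proof needs no optimal coupling. Blocks of one color are exchanged one at a time for independent copies, and the definition of the $\tau$-coefficient directly bounds the effect of each exchange on the expected maximum. The resulting independent sum is handled by chaining with a single exponential moment estimate. We obtain the theorem under its original assumptions and with explicit constants, together with the extension to fractional colorings that Gao and Pouzo conjectured.
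\end{abstract}

\section{Introduction}

Uniform laws of large numbers and rates for extremum estimators rest on bounds for the expected supremum of an empirical process. For observations indexed by the $n$ nodes of a graph, \citet[Theorem~2]{GP} recently proved a general bound of this kind. Divide the nodes into blocks of size at most $q$, and color the blocks with $K$ colors so that blocks of the same color are far apart. Their inequality has the form
\begin{align}\label{eq:intro}
\E\sup_{f\in\mathcal F}\frac1{\sqrt n}\sum_{i}\{f(Z_i)-\E f(Z_i)\}
\;\lesssim\;
\sqrt K\,\Gamma\,\gamma_2+\frac{Kq}{\sqrt n}\,\gamma_1+\sqrt n\,\bar\tau .
\end{align}
Here $\gamma_2$ and $\gamma_1$ are chaining functionals of $\mathcal F$, the factor $\Gamma$ measures dependence inside a block, and $\bar\tau$ measures dependence between blocks of the same color.

The purpose of this paper is to give an elementary proof of \eqref{eq:intro}. The original argument first builds a new process whose blocks are independent within each color and close to the data. That construction iterates the optimal coupling lemma for the $\tau$-coefficient, a conditional form of Kantorovich--Rubinstein duality, along an enlarged filtration. The argument then invokes Bernstein's inequality, proves a tail bound for chaining all color classes at once, and integrates it. Variances are controlled by Rio's covariance inequality.

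Our main observation is that the independent blocks need not be close to the data, because \eqref{eq:intro} concerns only an expectation. We draw them independently of the data and swap them in one at a time. Given the earlier blocks, and after averaging over the later copies, the maximum is a $1$-Lipschitz function of the block being swapped. It is therefore one of the test functions that \emph{define} the $\tau$-coefficient. No duality is needed to pass from test functions to a coupling.

The rest of the argument also shortens. The maximum of a sum is at most the sum of the maxima, so each color can be treated alone. For one color, we normalize every link of the chain so that one exponential moment controls it, and we never pass through tail probabilities. Finally, one application of Fubini's theorem and H\"older's inequality gives a variance bound from which both branches of $\Gamma$ can be read off.

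The complete proof is in Appendix~\ref{app}. It quotes no coupling, concentration, chaining or covariance inequality. It gives the constants $12$, $16$ and $1$ for the three terms of \eqref{eq:intro}, and it applies to fractional colorings. We neither use nor reprove the coupling theorem of \citet[Theorem~1]{GP}.

\paragraph{Related literature}
The statement, the coefficients $\bar\tau$ and $\Gamma$, and the idea of ordering the blocks within a color are due to \citet{GP}. We know of no other proof of their inequality. The closest earlier results are for time series and also combine coupling with generic chaining: see \citet{Pouzo} for $\tau$-mixing and \citet{ABG} for $\beta$-mixing. The $\tau$-coefficient and its coupling property go back to \citet{DP} and \citet{DPR}.

Swapping summands one at a time is Lindeberg's method. \citet{BDLR} use it to prove central limit theorems under weak dependence. Our Proposition~\ref{pro:replace} is a Lipschitz analogue of the independent-block lemma for $\beta$-mixing sequences of \citet{Eberlein} and \citet{Yu}. What we add is the observation that this device, applied to the maximum itself, produces exactly the term $\bar\tau$ of \eqref{eq:intro}.

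The other ingredients are known, and we include streamlined proofs so that no work is left to a citation. Up to constants, Lemma~\ref{lem:chain} follows from Bernstein's inequality and Talagrand's two-distance chaining bound; see \citet[Theorem~2.2.23]{Talagrand} and \citet[Theorem~3.5]{Dirksen}. Its level-dependent normalization follows the chaining with moments of Lata{\l}a and Mendelson; see \citet{Mendelson}. Lemma~\ref{lem:var} is the variance bound of \citet{GP}, and our proof adapts the argument of \citet[Theorem~1.1]{Rio}.

Splitting a sum along a fractional coloring is due to \citet{Janson}, and \citet{UAG} applied it to suprema under a dependency graph. \citet{LRZ} and \citet{ACN} combine colorings with weak dependence to obtain concentration and generalization bounds of a different form.

\section{Setup}

We work in the framework of \citet{GP}.

\paragraph{Graph-dependent data}
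Let $\mathfrak G_n=(N_n,V_n)$ be an undirected graph on $n$ nodes. Its shortest-path distance is $d_n$, with values in $\mathbb N_0\cup\{\infty\}$, and $d_n(A,B):=\min_{i\in A,j\in B}d_n(i,j)$. Each node $i$ carries a random element $Z_i$ of a Polish space $\mathsf Z$, and $Z_B:=(Z_i)_{i\in B}$. The marginal laws may differ. As a standing assumption, $Z_A$ and $Z_B$ are independent whenever $d_n(A,B)=\infty$.

\paragraph{Function class and empirical process}
Let $\mathcal F$ be a class of measurable functions $f:\mathsf Z\to\mathbb R$ that contains $0$, with every $f(Z_i)$ integrable. Put
\[
\mathbb G_n(f):=n^{-1/2}\sum_{i\in N_n}\{f(Z_i)-\E f(Z_i)\}.
\]
As usual, $\E\sup_{f\in\mathcal F}\mathbb G_n(f)$ means the supremum of $\E\max_{f\in F}\mathbb G_n(f)$ over finite $F\subseteq\mathcal F$. We may always add $0$ to $F$. The maximum is then nonnegative, so this quantity is also $\|\sup_{f\in\mathcal F}\mathbb G_n(f)\|_{L^1(\mathbb P)}$. For $p\in[1,\infty]$ we use the norm and seminorm
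\[
\|g\|_\infty:=\sup_{z\in\mathsf Z}|g(z)|,
\qquad
\|g\|_{2p,n}:=\max_{i\in N_n}\|g(Z_i)\|_{L^{2p}(\mathbb P)} .
\]

\subsection{$\tau$-mixing along a coloring}

\paragraph{$\tau$-mixing coefficient}
For $B\subseteq N_n$ and $z,z'\in\mathsf Z^B$, let
\[
d_{\mathcal F,B}(z,z'):=\sup_{f\in\mathcal F}\sum_{i\in B}|f(z_i)-f(z_i')| .
\]
For a sigma-field $\mathcal M$, let
\begin{align}\label{eq:tau}
\tau(\mathcal M,Z_B):=\E\sup_h\big|\E[h(Z_B)\mid\mathcal M]-\E h(Z_B)\big|,
\end{align}
where $h$ ranges over the measurable functions that are $1$-Lipschitz for $d_{\mathcal F,B}$.\footnote{We read the supremum in \eqref{eq:tau} as an essential supremum. This is the smallest possible reading, so our bounds also hold if it is taken pointwise under a regular conditional law. We need \eqref{eq:tau} only for uniformly bounded $\mathcal F$, in which case every such $h$ is bounded.}

\paragraph{Block partitions and colorings}
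Fix a partition of $N_n$ into nonempty blocks $B_1,\dots,B_M$. A set $C\subseteq[M]$ is \emph{$r$-separated} if $d_n(B_m,B_{m'})>r$ for all distinct $m,m'\in C$. An \emph{$r$-coloring} is a partition of $[M]$ into $r$-separated classes $C_1,\dots,C_K$. The least possible $K$ is the $r$-chromatic number $K_r$.

\begin{definition}[Average $\tau$-coefficient]
For $C\subseteq[M]$, and for an $r$-coloring $C_1,\dots,C_K$, put
\[
\tau[C]:=\sum_{m\in C}\tau\big(\sigma(Z_{B_u}:u\in C,\ u<m),\,Z_{B_m}\big),
\qquad
\bar\tau_{\mathcal F}:=\frac1n\sum_{k=1}^K\tau[C_k].
\]
\end{definition}

\section{Replacement Result}

Let $Z'_{B_1},\dots,Z'_{B_M}$ be independent of each other and of the data, with $Z'_{B_m}$ distributed as $Z_{B_m}$. They live on an ordinary product extension of the probability space. Write
\[
U_m(f):=\sum_{i\in B_m}\{f(Z_i)-\E f(Z_i)\},
\qquad
U'_m(f):=\sum_{i\in B_m}\{f(Z'_i)-\E f(Z_i)\}.
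\]

\begin{proposition}\label{pro:replace}
Suppose $\mathcal F$ is uniformly bounded. For every nonempty finite $F\subseteq\mathcal F$ and every $C\subseteq[M]$,
\[
\E\max_{f\in F}\sum_{m\in C}U_m(f)\;\le\;\E\max_{f\in F}\sum_{m\in C}U'_m(f)+\tau[C].
\]
\end{proposition}

\begin{proof}
See Appendix~\ref{app:replace}.
\end{proof}

This proposition takes the place of the coupling theorem. Its proof evaluates \eqref{eq:tau} only at convex $1$-Lipschitz functions of the vector of block sums $(U_m(f))_{f\in F}$, where $\mathbb R^F$ carries the maximum norm. All the results below therefore remain true if the supremum in \eqref{eq:tau} is restricted to such functions, with $F$ ranging over the finite subsets of $\mathcal F$.

\section{Maximal Inequality}

The theorem involves two further quantities, one for the size of $\mathcal F$ and one for the dependence inside a block. Each comes with a lemma.

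\paragraph{Talagrand's functionals}
A sequence $(T_l)_{l\ge0}$ of partitions of $\mathcal F$ is \emph{admissible} if each partition refines the previous one, $|T_0|=1$, and $|T_l|\le2^{2^l}$. Let $T_l(f)$ be the cell of $T_l$ that contains $f$.

\begin{definition}[Chaining functionals]
For $s\in\{1,2\}$ and a seminorm $\|\cdot\|$,
\[
\gamma_s(\mathcal F,\|\cdot\|):=\inf_{(T_l)\text{ admissible}}\ \sup_{f\in\mathcal F}\ \sum_{l\ge0}2^{l/s}\diam_{\|\cdot\|}T_l(f).
\]
\end{definition}

Restricting the partitions to a subset of $\mathcal F$ shows that $\gamma_s$ is monotone in the class.

\citet{GP} use a variant $\gamma_{s,a}$, for $a\ge1$, that differs in two ways. It requires $|T_l|\le2^{2^{l/a}}$, and it replaces the diameter of a cell by the seminorm of the envelope $z\mapsto\sup_{f_1,f_2\in T_l(f)}|f_1(z)-f_2(z)|$. The first change leaves fewer admissible sequences. The second can only increase each term, because our two seminorms are monotone in $|g|$. Hence, for all $a,b\ge1$,
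\begin{align}\label{eq:compare}
\gamma_2(\mathcal F,\|\cdot\|_{2p,n})\le\gamma_{2,a}(\mathcal F,\|\cdot\|_{2p,n}),
\qquad
\gamma_1(\mathcal F,\|\cdot\|_\infty)\le\gamma_{1,b}(\mathcal F,\|\cdot\|_\infty).
\end{align}

\begin{lemma}\label{lem:chain}
Let $F\ni0$ be a finite class of bounded functions, and let $\|\cdot\|$ be a seminorm on its span. Let $\xi_1,\dots,\xi_L$ be independent centered processes indexed by this span and linear in the index. Suppose that, for some $v,\eta>0$ and all $g\in F-F$,
\[
\sum_{m=1}^L\Var\xi_m(g)\le v^2\|g\|^2,
\qquad
\max_{m\le L}|\xi_m(g)|\le\eta\|g\|_\infty .
\]
Then
\[
\E\max_{f\in F}\sum_{m=1}^L\xi_m(f)\le4\sqrt2\,v\,\gamma_2(F,\|\cdot\|)+8\eta\,\gamma_1(F,\|\cdot\|_\infty).
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:chain}.
\end{proof}

\paragraph{Dependence within a block}
For real random variables $X$ and $Y$, let
\[
\alpha(X,Y):=2\sup_{s,t\in\mathbb R}\big|\Cov(1\{X>s\},1\{Y>t\})\big| .
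\]
Fix a block $B$. For $1\le\rho<\infty$, let $\alpha_{\mathcal F,B}(\rho)$ be the supremum of $\alpha(g(Z_i),g(Z_j))$ over $g\in\mathcal F-\mathcal F$ and over $i,j\in B$ with $d_n(i,j)\ge\rho$. Set $\alpha_{\mathcal F,B}(0):=1$ and $\alpha_{\mathcal F,B}(\infty):=0$. Let $S_B(\rho):=\{(i,j)\in B^2:d_n(i,j)=\rho\}$.

For $p\in(1,\infty]$, with conjugate exponent $p'$, define
\begin{align*}
\Gamma_p^{\mathrm{sum}}(B)^2&:=\sum_\rho\frac{|S_B(\rho)|}{|B|}\,\alpha_{\mathcal F,B}(\rho)^{1/p'},\\
\Gamma_p^{\sharp}(B)^2&:=\bigg(\int_0^1\Big[\sum_\rho\frac{|S_B(\rho)|}{|B|}\,1\{\alpha_{\mathcal F,B}(\rho)\ge u\}\Big]^{p'}du\bigg)^{1/p'},
\end{align*}
where the sums run over the distances that occur in $B$. For $p=1$, both are defined to be $\sum_\rho|S_B(\rho)|/|B|=|B|$. Finally, put
\[
\Gamma_p(B):=\min\big\{\Gamma_p^{\mathrm{sum}}(B),\ |B|^{1/(2p)}\,\Gamma_p^\sharp(B)\big\}.
\]

\begin{lemma}\label{lem:var}
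For every block $B$, every $p\in[1,\infty]$ and every bounded $g\in\mathcal F-\mathcal F$,
\[
\Var\Big(\sum_{i\in B}g(Z_i)\Big)\le4\,|B|\,\Gamma_p(B)^2\,\|g\|_{2p,n}^2 .
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:var}.
\end{proof}

\paragraph{Maximal inequality}
Write $q:=\max_m|B_m|$ and $\Gamma:=\max_m\Gamma_p(B_m)$.

\begin{theorem}\label{thm:main}
For every $n$, every $p\in[1,\infty]$, every partition $B_1,\dots,B_M$ of $N_n$, and every $r$-coloring $C_1,\dots,C_K$ of it,
\begin{align}\label{eq:main}
\Big\|\sup_{f\in\mathcal F}\mathbb G_n(f)\Big\|_{L^1(\mathbb P)}
\le12\sqrt K\,\Gamma\,\gamma_2(\mathcal F,\|\cdot\|_{2p,n})
+16\,\frac{Kq}{\sqrt n}\,\gamma_1(\mathcal F,\|\cdot\|_\infty)
+\sqrt n\,\bar\tau_{\mathcal F}.
\end{align}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

By \eqref{eq:compare}, the bound also holds with $\gamma_{2,a}$ and $\gamma_{1,b}$ for any $a,b\ge1$. With $K=K_r$, this is Theorem~2 of \citet{GP}, with constants that do not depend on $a$ or $b$.

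\paragraph{Fractional colorings}
Since the proof treats one class at a time, the classes may overlap. A \emph{fractional $r$-coloring} is a finite family of nonempty $r$-separated sets $C_k\subseteq[M]$, with weights $w_k>0$ such that $\sum_{k:\,m\in C_k}w_k=1$ for every $m\in[M]$. The next result confirms the conjecture that \citet{GP} state after their Corollary~1.

\begin{corollary}\label{cor:frac}
For every fractional $r$-coloring, \eqref{eq:main} holds with $K$ replaced by $\sum_kw_k$ and with $\bar\tau_{\mathcal F}$ replaced by $n^{-1}\sum_kw_k\tau[C_k]$.
\end{corollary}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\paragraph{Benchmark: dependency graphs}
Suppose $Z_A$ and $Z_B$ are independent whenever $d_n(A,B)>1$. Take singleton blocks and $r=1$. Then $q=\Gamma=1$ and every $\tau[C_k]$ vanishes. The least total weight $\sum_kw_k$ is the fractional chromatic number $\chi^*$ of $\mathfrak G_n$, so Corollary~\ref{cor:frac} gives
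\[
\Big\|\sup_{f\in\mathcal F}\mathbb G_n(f)\Big\|_{L^1(\mathbb P)}
\le12\sqrt{\chi^*}\,\gamma_2(\mathcal F,\|\cdot\|_{2,n})+16\,\frac{\chi^*}{\sqrt n}\,\gamma_1(\mathcal F,\|\cdot\|_\infty).
\]
The graph enters through $\chi^*$, as it does in the inequalities of \citet{Janson} for a single sum.

\appendix

\section{Appendix: Proofs}\label{app}

\subsection{Proof of Proposition~\ref{pro:replace}}\label{app:replace}

Relabel the blocks, keeping their order, so that $C=\{1,\dots,L\}$. Regard $U_m$ and $U'_m$ as vectors in $\mathbb R^F$, and write $\max x$ for the largest coordinate of $x$. For $0\le m\le L$, let
\[
H_m:=\E\max\,(U_1+\dots+U_m+U'_{m+1}+\dots+U'_L).
\]
The claim is that $H_L-H_0\le\tau[C]$. It is enough to show that $H_m-H_{m-1}\le\tau(\mathcal M,Z_{B_m})$ for each $m\ge1$, where $\mathcal M:=\sigma(Z_{B_1},\dots,Z_{B_{m-1}})$.

Fix $m$ and put $Y:=U_1+\dots+U_{m-1}$. For $y\in\mathbb R^F$ and $z\in\mathsf Z^{B_m}$, define
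\[
h_y(z):=\E\max_{f\in F}\Big(y_f+\sum_{i\in B_m}\{f(z_i)-\E f(Z_i)\}+\sum_{u=m+1}^LU'_u(f)\Big).
\]
The copies with index $u>m$ are independent of $(Y,Z_{B_m},Z'_{B_m})$, so
\[
H_m-H_{m-1}=\E\big[h_Y(Z_{B_m})-h_Y(Z'_{B_m})\big].
\]
Since $\max$ is $1$-Lipschitz for the maximum norm,
\[
|h_y(z)-h_{\tilde y}(\tilde z)|\le\max_{f\in F}|y_f-\tilde y_f|+d_{\mathcal F,B_m}(z,\tilde z).
\]
In particular, each $h_y$ is a test function in \eqref{eq:tau}.

Round every coordinate of the bounded vector $Y$ down to a multiple of $\varepsilon>0$. The result $Y_\varepsilon$ is $\mathcal M$-measurable and takes finitely many values. Since $Z'_{B_m}$ is independent of $\mathcal M$ and has the law of $Z_{B_m}$,
\begin{align*}
H_m-H_{m-1}
&\le2\varepsilon+\sum_y\E\Big[1\{Y_\varepsilon=y\}\big(\E[h_y(Z_{B_m})\mid\mathcal M]-\E h_y(Z_{B_m})\big)\Big]\\
&\le2\varepsilon+\tau(\mathcal M,Z_{B_m}).
\end{align*}
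Let $\varepsilon\downarrow0$. \qed

\subsection{Proof of Lemma~\ref{lem:chain}}\label{app:chain}

Write $X:=\sum_m\xi_m$. For $l\ge1$ and $g\in F-F$, put
\[
c_l(g):=2^{l/2}v\|g\|+2^l\eta\|g\|_\infty .
\]

\emph{One link.} Let $g\ne0$ and $\lambda:=2^l/c_l(g)$. Then $|\lambda\xi_m(g)|\le1$ and $\lambda^2v^2\|g\|^2\le2^l$. Independence and the inequality $e^x\le1+x+x^2$ for $|x|\le1$ give
\[
\E e^{\lambda X(g)}\le\prod_m\big(1+\lambda^2\Var\xi_m(g)\big)\le e^{2^l}.
\]
Because $x_+\le2^{-l}e^{2^lx}$ and $e^2>4$, it follows that
\begin{align}\label{eq:link}
\E\Big(\frac{X(g)}{c_l(g)}-3\Big)_+\le2^{-l}\,e^{-3\cdot2^l}\,e^{2^l}\le2^{-l}\,4^{-2^l}.
\end{align}

\emph{The chain.} Take admissible sequences $(T'_l)$ and $(T''_l)$ for $F$ whose sums in the definitions of $\gamma_2(F,\|\cdot\|)$ and $\gamma_1(F,\|\cdot\|_\infty)$, respectively, are finite. Let $T_l$ be the common refinement of $T'_l$ and $T''_l$, so that $|T_l|\le4^{2^l}$. Choose a point in each cell of each $T_l$, choosing $0$ in $T_0=\{F\}$, and let $\pi_lf$ be the point chosen in $T_l(f)$.

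The link $\Delta_lf:=\pi_lf-\pi_{l-1}f$ is determined by $T_l(f)$, so there are at most $4^{2^l}$ links at level $l$. Since $F$ is finite and the $\gamma_1$-sum converges, the cells are eventually singletons. Hence $f=\sum_{l\ge1}\Delta_lf$, with finitely many nonzero terms.

Define
\[
W:=3+\sum_{l\ge1}\sum_g\Big(\frac{X(g)}{c_l(g)}-3\Big)_+,
\]
where $g$ runs over the nonzero links at level $l$. By \eqref{eq:link}, $\E W\le3+\sum_{l\ge1}2^{-l}=4$. Every link $g$ at level $l$ satisfies $X(g)\le Wc_l(g)$, and both ends of $\Delta_lf$ lie in $T'_{l-1}(f)\cap T''_{l-1}(f)$. Therefore
\[
X(f)\le W\sum_{l\ge1}c_l(\Delta_lf)
\le W\Big(\sqrt2\,v\sum_{l\ge0}2^{l/2}\diam_{\|\cdot\|}T'_l(f)+2\eta\sum_{l\ge0}2^l\diam_{\|\cdot\|_\infty}T''_l(f)\Big).
\]
Take the maximum over $f$, then the expectation, and then the infimum over the two sequences. \qed

\subsection{Proof of Lemma~\ref{lem:var}}\label{app:var}

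Write $g_i:=g(Z_i)$ and $\alpha_{ij}:=\alpha_{\mathcal F,B}(d_n(i,j))\in[0,1]$. For $u\in(0,1)$, let
\[
Q_i(u):=\inf\{s\ge0:\mathbb P(|g_i|>s)\le u\},
\qquad
\nu_i(u):=\sum_{j\in B}1\{\alpha_{ij}\ge u\}.
\]
For $s\ge0$ we have $Q_i(u)>s$ if and only if $u<\mathbb P(|g_i|>s)$. In particular, $Q_i$ has the law of $|g_i|$ under Lebesgue measure.

Put $\kappa_{ij}(s,t):=\Cov(1\{g_i>s\},1\{g_j>t\})$. Since $g_i=\int_{\mathbb R}(1\{g_i>s\}-1\{s<0\})\,ds$, Fubini's theorem gives Hoeffding's identity $\Cov(g_i,g_j)=\iint\kappa_{ij}$. The symmetry $\kappa_{ij}(s,t)=\kappa_{ji}(t,s)$ then yields
\[
\Var\Big(\sum_{i\in B}g_i\Big)=2\sum_{i,j\in B}\iint_{|t|\le|s|}\kappa_{ij}(s,t)\,ds\,dt .
\]
By definition, $|\kappa_{ij}|\le\alpha_{ij}$; when $d_n(i,j)=\infty$ this is the standing independence assumption. Also $|\kappa_{ij}(s,t)|\le\min\{\mathbb P(g_i>s),\mathbb P(g_i\le s)\}\le\mathbb P(|g_i|\ge|s|)$. So, for all but countably many $s$,
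\[
|\kappa_{ij}(s,t)|\le\min\{\alpha_{ij},\mathbb P(|g_i|>|s|)\}=\int_0^{\alpha_{ij}}1\{|s|<Q_i(u)\}\,du .
\]
The region $\{(s,t):|t|\le|s|<Q\}$ has area $2Q^2$. Integrating and applying H\"older's inequality,
\[
\Var\Big(\sum_{i\in B}g_i\Big)\le4\sum_{i\in B}\int_0^1\nu_i(u)\,Q_i(u)^2\,du
\le4\,\|g\|_{2p,n}^2\sum_{i\in B}\|\nu_i\|_{p'},
\]
where $\|\cdot\|_{p'}$ is the norm of $L^{p'}(0,1)$.

It remains to check that $\sum_i\|\nu_i\|_{p'}\le|B|\,\Gamma_p(B)^2$. For $p=1$ this follows from $\nu_i\le|B|=\Gamma_1(B)^2$. For $p>1$, the triangle inequality gives
\[
\sum_i\|\nu_i\|_{p'}\le\sum_{i,j}\alpha_{ij}^{1/p'}=|B|\,\Gamma_p^{\mathrm{sum}}(B)^2,
\]
while H\"older's inequality and $\sum_i\nu_i^{p'}\le(\sum_i\nu_i)^{p'}$ give
\[
\sum_i\|\nu_i\|_{p'}\le|B|^{1/p}\Big(\int_0^1\sum_i\nu_i^{p'}\Big)^{1/p'}
\le|B|^{1/p}\Big\|\sum_i\nu_i\Big\|_{p'}=|B|^{1+1/p}\,\Gamma_p^\sharp(B)^2 .
\]
The smaller of these two bounds is $|B|\,\Gamma_p(B)^2$. \qed

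\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:frac}}\label{app:main}

We prove the corollary; the theorem is the case in which every $w_k$ equals $1$. Abbreviate the two functionals in \eqref{eq:main} by $\gamma_2$ and $\gamma_1$. If $\gamma_1=\infty$, the bound is trivial. Otherwise $\mathcal F$ is uniformly bounded, because $0\in\mathcal F$ and $\diam_{\|\cdot\|_\infty}\mathcal F\le\gamma_1$.

Fix a finite $F\subseteq\mathcal F$ containing $0$, and let $n_k:=\sum_{m\in C_k}|B_m|$. Each $U'_m$ has the law of $U_m$. By Lemma~\ref{lem:var}, the independent processes $(U'_m)_{m\in C_k}$ satisfy the hypotheses of Lemma~\ref{lem:chain} with $\|\cdot\|=\|\cdot\|_{2p,n}$, $v=2\Gamma\sqrt{n_k}$ and $\eta=2q$. Since $8\sqrt2<12$, that lemma and Proposition~\ref{pro:replace} give
\[
\E\max_{f\in F}\sum_{m\in C_k}U_m(f)\le12\sqrt{n_k}\,\Gamma\,\gamma_2+16\,q\,\gamma_1+\tau[C_k].
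\]

Put $K:=\sum_kw_k$. The condition on the weights implies $\sqrt n\,\mathbb G_n=\sum_kw_k\sum_{m\in C_k}U_m$ and $\sum_kw_kn_k=n$. By the Cauchy--Schwarz inequality, $\sum_kw_k\sqrt{n_k}\le\sqrt{Kn}$. Hence
\[
\sqrt n\,\E\max_{f\in F}\mathbb G_n(f)
\le\sum_kw_k\,\E\max_{f\in F}\sum_{m\in C_k}U_m(f)
\le12\sqrt{Kn}\,\Gamma\,\gamma_2+16\,Kq\,\gamma_1+\sum_kw_k\,\tau[C_k].
\]
Divide by $\sqrt n$ and take the supremum over $F$. \qed

\end{document}
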